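\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\rind}{\hat r^k_{\mathrm{ind}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of effective bounds for\\ induced size-Ramsey numbers of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rind(C_n)$ be the least number of edges in a graph all of whose $k$-edge-colourings contain a monochromatic induced cycle of length $n$. Brada\v{c}, Dragani\'c and Sudakov proved that, for large $n$, this number is $O(k^{102})n$ if $n$ is even and $e^{O(k\log k)}n$ if $n$ is odd. Wang and Wang improved the second bound to $e^{O(k)}n$ by combining that proof with spread measures and hypergraph containers. We give a short, elementary and self-contained proof of the bounds $O((k\log k)^{80})n$ for even $n$ and $e^{O(k)}n$ for odd $n$. One round of random sampling rules out all chords before the search for a cycle begins, and a single explicit family of gadgets serves both parities.
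\end{abstract}

\section{Introduction}

A graph $G$ is \emph{$k$-Ramsey} for a graph $H$ if, however the edges of $G$ are coloured with $k$ colours, some copy of $H$ is monochromatic. Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRSsize} asked how few edges such a \emph{host graph} $G$ can have. The answer is called the size-Ramsey number $\hat r^k(H)$. If the monochromatic copy must also be an induced subgraph of $G$, one obtains the induced size-Ramsey number $\rind(H)$.

Beck~\cite{Beck} proved that paths have linear size-Ramsey numbers. Haxell, Kohayakawa and {\L}uczak~\cite{HKL} proved the same for cycles, even in the induced setting. They used sparse regularity, so their constant grows like a tower in $k$. A short proof of linearity was later found by Hunter and Sudakov~\cite{HS}. It takes the non-induced result as a black box, and it too gives tower-type constants.

The first effective bounds are due to Brada\v{c}, Dragani\'c and Sudakov~\cite{BDS}. For large $n$, they showed that $\rind(C_n)=O(k^{102})n$ when $n$ is even, that $\rind(C_n)=e^{O(k\log k)}n$ when $n$ is odd, and that $\hat r^k(C_n)=e^{O(k)}n$. Javadi, Kohayakawa and Miralaei~\cite{JKM} went on to treat long subdivisions. Wang and Wang~\cite{WWodd} confirmed the conjecture from~\cite{BDS} that $\rind(C_n)=e^{O(k)}n$ for odd $n$. They used spread measures and hypergraph containers to build a new gadget, which they then inserted into the argument of~\cite{BDS}.

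The purpose of this paper is to give a much simpler proof of these bounds for cycles.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $n$ be sufficiently large in terms of $k$.
\begin{enumerate}[label=\alph*)]
\item For even $n$ we have $\rind(C_n)=O\big((k\log k)^{80}\big)\,n$.
\item For odd $n$ we have $\rind(C_n)=e^{O(k)}n$.
\end{enumerate}
\end{theorem}

Since the case of one colour is trivial, this contains Theorems~1.1 and~1.2 of~\cite{BDS}, as well as the upper bound of~\cite{WWodd}. The proof uses no result from those papers. It needs only first moment estimates, breadth-first and depth-first search in their usual form, and the eigenvalues of a projective plane.

Part b) is optimal up to the constant in the exponent, as $\hat r^k(C_n)=\Omega(2^k)n$ for odd $n$~\cite{JM}. For long even cycles the non-induced number is $\Theta(k^2\log k)n$~\cite{WWeven}, and the induced number is the subject of the very recent preprint~\cite{Dec}. We have seen only excerpts of the latter, and we do not claim that the exponent in part a) is the best known. Our contribution is the proof.

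Throughout, logarithms are in base $2$ and the length of a path is its number of edges. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. Since $\rind(C_n)$ is non-decreasing in $k$, we may and do assume that $k$ is large.

\section{Proof outline}

We use the host graph construction of Brada\v{c}, Dragani\'c and Sudakov~\cite{BDS}. A small gadget graph $F$ is placed on every edge of a sparse random hypergraph, giving a graph $\Gamma$. In any colouring of $\Gamma$, each gadget has two vertices joined by two induced paths of one colour and of slightly different lengths. These pairs of vertices, for the most common colour and lengths, form an auxiliary graph $G$. A cycle of roughly the right length in $G$ then yields a monochromatic closed walk of length exactly $n$ in $\Gamma$. The difficulty is to make this walk an induced cycle. In~\cite{BDS} this is done by passing to an expander and running two tailored search algorithms, which record their failures in a subgraph of the intersection graph of the hypergraph. We make two changes.

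First, we deal with all chords in advance. We choose a sparse random set of vertices, take the two-edge paths of $G$ with both ends in it, and discard those that come too close to one another. The survivors are the edges of a graph $J$ of large average degree, and \emph{every} cycle of $J$ gives induced cycles in $\Gamma$. It remains to find an ordinary cycle of approximately prescribed length in $J$, which is easy. The idea of extracting an induced subdivision by choosing its branch vertices at random goes back to K\"uhn and Osthus~\cite{KO}.

Second, we ask less of the gadget. In~\cite{BDS,WWodd} the two paths are the arcs of an induced cycle. But only one of them is used in the final cycle, so it is enough that each is induced by itself. Such pairs can be found greedily in a dense $C_4$-free graph.

Section~\ref{sec:gadget} constructs the gadgets and Section~\ref{sec:host} the host graph. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} contains two remarks.

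\section{Short monochromatic induced paths}\label{sec:gadget}

In this section $F$ is a graph on $s$ vertices and $L=\log s$.

\begin{defn}
Let $b\in\{1,2\}$. A \emph{$b$-switch} of $F$ is a pair of induced paths of $F$ which have the same two ends and have lengths $a$ and $a+b$, for some $1\le a\le L$. The two paths may overlap, and there may be edges between them. The switch is \emph{monochromatic} if all edges of both paths have the same colour.
\end{defn}

Switches are similar in spirit to the adjusters of Liu and Montgomery~\cite{LM}. To find them we remove slowly growing layers, as in~\cite{EFRScycle}, except that our layers are defined by induced paths instead of distances. Related arguments for odd cycles in coloured complete graphs appear in~\cite{ACJMR,WWodd}.

\begin{lemma}\label{lem:layers}
Let $F$ be $C_4$-free and let $R$ be a subgraph of $F$.
\begin{enumerate}[label=(\roman*)]
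\item If $R$ contains no $2$-switch of $F$, then $e(R)\le(3L+5)v(R)$.
\item If $R$ contains no $1$-switch of $F$, then there is a set $U\subseteq V(R)$ with $|U|\ge v(R)/3$ and $e(R[U])\le(L+1)|U|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $v(R)$, the case $v(R)=0$ being trivial. Fix $v\in V(R)$. Let $A_i$ be the set of vertices $x$ such that some $v$--$x$ path of length $i$ in $R$ is induced in $F$. These sets need not be disjoint. We claim that, for every $i\ge0$,
\begin{equation}\label{eq:extend}
\text{each $x\in A_i$ has at most $i+1$ neighbours in $R$ outside $A_{i+1}$.}
\end{equation}
Indeed, let $P$ be a path witnessing $x\in A_i$, and let $y\notin A_{i+1}$ be a neighbour of $x$ in $R$ other than its predecessor on $P$. Since $P$ is induced, $y$ is not on $P$. The path $P+xy$ is not induced, so $y$ is a common neighbour in $F$ of $x$ and one of the other $i$ vertices of $P$. As $F$ is $C_4$-free, there are at most $i$ such vertices $y$. This proves~\eqref{eq:extend}.

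Now let $i$ be the least index with $|A_{i+1}|\le2|A_i|$. Then $2^i\le|A_i|\le s$, so $A_i\neq\emptyset$ and $i\le L$. Hence $A_i\cap A_{i+b}=\emptyset$ if $R$ contains no $b$-switch.

(i) Here $A_i$ misses $A_{i+2}$, so by~\eqref{eq:extend} each vertex of $A_{i+1}$ sends at most $i+2$ edges of $R$ to $A_i$. Using~\eqref{eq:extend} again, the number of edges of $R$ meeting $A_i$ is at most
\[
(i+1)|A_i|+(i+2)|A_{i+1}|\le(3L+5)|A_i|.
\]
Delete $A_i$ and apply induction.

(ii) Here $A_i$ misses $A_{i+1}$. Apply induction to $R-(A_i\cup A_{i+1})$ to get a set $U'$, and let $U=U'\cup A_i$. We deleted at most $3|A_i|$ vertices, so $|U|\ge v(R)/3$. Since $U$ misses $A_{i+1}$, by~\eqref{eq:extend} at most $(L+1)|A_i|$ edges of $R[U]$ meet $A_i$, as required.
\end{proof}

\begin{lemma}\label{lem:gadget}
For $b\in\{1,2\}$ there is a graph $F$ on $s$ vertices in which every $k$-edge-colouring has a monochromatic $b$-switch, where $s=O(k^2\log^2k)$ if $b=2$ and $s=e^{O(k)}$ if $b=1$.
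\end{lemma}

\begin{proof}
Let $q$ be a power of $2$ and let $F$ be the polarity graph of Erd\H{o}s and R\'enyi~\cite{ER}. Its vertices are the $s=q^2+q+1$ one-dimensional subspaces of $\mathbb F_q^3$, and two distinct subspaces are adjacent if they are orthogonal. Let $M$ be the $0/1$ matrix of the orthogonality relation, which agrees with the adjacency matrix of $F$ off the diagonal. Each row of $M$ has $q+1$ ones, and any two rows have exactly one of them in common. So $F$ is $C_4$-free, $e(F)\ge qs/2$, and $M^2=qI+\one\one^T$. In particular, the eigenvalues of $M$ on $\one^\perp$ are $\pm\sqrt q$. For every $U\subseteq V(F)$ this gives
\begin{equation}\label{eq:mixing}
2e(F[U])\ \ge\ \one_U^TM\one_U-|U|\ \ge\ \frac{(q+1)|U|^2}{s}-(\sqrt q+1)|U|\ \ge\ \frac{q|U|^2}{s}-2\sqrt q\,s.
\end{equation}

For $b=2$, take $16k\log k\le q<32k\log k$, so that $L=(2+o(1))\log k$. Some colour has at least $qs/(2k)\ge 8s\log k>(3L+5)s$ edges. By Lemma~\ref{lem:layers}(i), it contains a $2$-switch.

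For $b=1$, take $q=256^k$, so that $L\le16k+1$. Suppose that no $1$-switch is monochromatic. Put $U_0=V(F)$. For $j=1,\dots,k$, apply Lemma~\ref{lem:layers}(ii) to the graph of colour $j$ on $U_{j-1}$ to obtain $U_j\subseteq U_{j-1}$. Then $|U_k|\ge s/3^k$, and $U_k$ spans at most $(L+1)s$ edges of each colour. Now~\eqref{eq:mixing} gives $2k(16k+2)\ge(256/9)^k-2\cdot16^k$, which is false for large $k$.
\end{proof}

\section{Host graph}\label{sec:host}

We refer to the edges of a hypergraph as \emph{blocks}. A \emph{Berge cycle of length $j\ge2$} is a cycle of length $2j$ in the bipartite incidence graph between vertices and blocks. The next lemma is a simpler version of one in~\cite[Section~4]{BDS}. In particular, we need no local sparsity of the intersection graph.

\begin{lemma}\label{lem:hypergraph}
Let $s\ge2$ and $C\ge1$ be integers, let $D=4Cs^2$, let $n\ge D^5$ and let $N=3D^3n$. There is an $s$-uniform hypergraph $H$ on $N$ vertices with the following properties.
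\begin{enumerate}[label=(P\arabic*)]
\item\label{P:size} $H$ has between $CN/2$ and $CN$ blocks.
\item\label{P:degree} Every block meets at most $D$ blocks, itself included.
\item\label{P:girth} $H$ has no Berge cycle of length at most $5$.
\item\label{P:sparse} If $u\in\{1,\dots,n\}$ and $S$ is a set of at most $4u$ vertices, then fewer than $6u$ blocks have two or more vertices in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $CN$ blocks independently and uniformly among the $s$-subsets of an $N$-set. A given block contains a given set $T$ with probability at most $(s/N)^{|T|}$. In~\ref{P:sparse} it suffices to consider $|S|=4u$, so this property fails with probability at most
\[
\sum_{u=1}^n\binom N{4u}\binom{CN}{6u}\Big(\frac{8u^2s^2}{N^2}\Big)^{6u}
\le\sum_{u=1}^n\Big(\frac Nu\Big)^{4u}\Big(\frac{CN}{2u}\cdot\frac{8u^2s^2}{N^2}\Big)^{6u}
=\sum_{u=1}^n\Big(\frac{D^3u}{N}\Big)^{2u}<\frac18 .
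\]

Call a block \emph{crowded} if it meets at least $D$ others. On average a block meets at most $CN\cdot s^2/N=D/4$ others, so by Markov's inequality it is crowded with probability at most $1/4$. Hence the probability that more than $CN/3$ blocks are crowded is at most $3/4$.

The expected number of Berge cycles of length at most $5$ is at most $\sum_{j=2}^5N^j(CN)^j(s/N)^{2j}\le D^5$. The probability that there are more than $CN/6$ of them is therefore at most $6D^5/(CN)<1/8$.

Fix an outcome avoiding these three events. Delete all crowded blocks and one block from each Berge cycle of length at most $5$. This also removes repeated blocks, and what remains satisfies \ref{P:size}--\ref{P:sparse}.
\end{proof}

\noindent\textbf{Host graph.} Let $b=2$ if $n$ is even and $b=1$ if $n$ is odd. Take $F$ from Lemma~\ref{lem:gadget}, and set
\[
s=v(F),\qquad L=\log s,\qquad C=\lceil10^{10}k^4L^4s^6\rceil,\qquad D=4Cs^2,\qquad N=3D^3n.
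\]
Assume that $n\ge D^5$, and take $H$ from Lemma~\ref{lem:hypergraph}. The graph $\Gamma$ on $V(H)$ is the union of one copy of $F$ on each block. It satisfies
\[
e(\Gamma)\le CNs^2\le D^4n=O\big((kLs^2)^{16}\big)\,n.
\]
This is $O((k\log k)^{80})n$ for even $n$ and $e^{O(k)}n$ for odd $n$. So it suffices to fix a $k$-edge-colouring of $\Gamma$ and find a monochromatic induced $C_n$.

\medskip
\noindent\textbf{Auxiliary graph.} Choose a monochromatic $b$-switch in the copy of $F$ on each block. By~\ref{P:size}, at least $CN/(2kL)$ of these switches have the same colour, say red, and the same lengths $a$ and $a+b$. Define a graph $G$ on $V(H)$ by joining the two ends of each such switch.

Thus each edge of $G$ has its own block, and different edges have different blocks. By~\ref{P:girth}, $G$ has no multiple edges and no cycle of length at most $5$. Its average degree $d$ is at least $C/(kL)\ge 2$.

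\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first describe families of short paths in $G$ within which no chord can arise. We then find a large family of this kind, and finally a cycle of suitable length in it.

\subsection{Setting up}

A \emph{cherry} is a path of length two in $G$, and \emph{its blocks} are the blocks of its two edges. As $G$ has no $4$-cycle, a cherry is determined by its two ends.

\begin{defn}
Two cherries are \emph{close} if some block of $H$ meets a block of each of them. Two distinct cherries \emph{conflict} if they share an edge, or if they are close and have no common end. A family $\cQ$ of cherries is \emph{good} if no two of its members conflict. We write $J(\cQ)$ for the graph whose vertices are the ends of the cherries in $\cQ$, with an edge joining the two ends of each cherry.
\end{defn}

\begin{lemma}\label{lem:good}
Let $\cQ$ be a good family and let $J=J(\cQ)$.
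\begin{enumerate}[label=(\roman*)]
\item For $1\le u\le n$, any $u$ vertices of $J$ span fewer than $3u$ edges.
\item If $J$ has a cycle of length $t$, then $\Gamma$ has a red induced cycle of length $2at+bm$ for every integer $0\le m\le2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $3u$ cherries of $\cQ$ have their ends among $u$ vertices. Together they have at most $4u$ vertices and $6u$ distinct edges. The blocks of these edges contradict~\ref{P:sparse}.

(ii) Let $Q_1,\dots,Q_t$ be the cherries along the cycle, with indices modulo $t$. Replace each of their $2t$ edges by one of the two paths of its switch, choosing the longer path exactly $m$ times. This turns $Q_i$ into a red walk $W_i$ inside the blocks of $Q_i$, and $W_1\cdots W_t$ is a closed walk of length $2at+bm$.

If $Q_i$ and $Q_j$ are distinct and not consecutive, then they have no common end, so they are not close. Every edge of $\Gamma$ lies in a block. Hence $W_i$ and $W_j$ are vertex-disjoint and no edge of $\Gamma$ joins them.

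Consecutive cherries $Q_i$ and $Q_{i+1}$ share no edge. As $G$ has no short cycles, they form a path $v_0v_1v_2v_3v_4$. Let $h_1,\dots,h_4$ be the blocks of its edges, so that $h_1v_1h_2v_2h_3v_3h_4$ is a path in the incidence graph of $H$. Any further intersection among these blocks, or any fifth block with two vertices in their union, would create a Berge cycle of length at most $5$. So $\Gamma[h_1\cup\dots\cup h_4]$ consists exactly of four copies of $F$, glued in a row at $v_1$, $v_2$ and $v_3$. We chose an induced path in each copy, and therefore $W_iW_{i+1}$ is an induced path of $\Gamma$.

The last two paragraphs show that $W_1\cdots W_t$ has no repeated vertex and no chord.
\end{proof}

\subsection{Finding a large good family}

\begin{lemma}\label{lem:sample}
There is a good family $\cQ$ such that $J=J(\cQ)$ satisfies $e(J)>144\,v(J)$.
\end{lemma}

\begin{proof}
Let $X$ contain each vertex of $G$ independently with probability $p=\frac14D^{-3/2}$. Call a cherry \emph{active} if both of its ends lie in $X$. Let $\cQ$ consist of the active cherries that conflict with no active cherry. Then $\cQ$ is good, $e(J)=|\cQ|$ and $v(J)\le|X|$.

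Fix a cherry $Q$ and condition on it being active. We count its conflicts using~\ref{P:degree}.
\begin{itemize}
\item At most $2D$ other cherries share an edge with $Q$: choose the shared edge, and then the block of the other edge. Each has an end that is not an end of $Q$, so it is active with probability at most $p$.
\item At most $2D^3$ cherries $Q'$ are close to $Q$: choose a block of $Q$, a block meeting it, a block of $Q'$ meeting that one, and the second block of $Q'$. If $Q'$ has no end in common with $Q$, then it is active with probability $p^2$.
\end{itemize}
Since $2Dp+2D^3p^2\le\frac14+\frac18$, we conclude that $\mathbb P[Q\in\cQ]\ge p^2/2$.

By convexity, $G$ has at least $Nd(d-1)/2\ge Nd^2/4$ cherries. Moreover,
\[
pd^2\ge\frac1{32C^{3/2}s^3}\cdot\frac{C^2}{k^2L^2}=\frac{\sqrt C}{32k^2L^2s^3}\ge\frac{10^5}{32}>8\cdot144 .
\]
Hence $\mathbb E|\cQ|\ge p^2Nd^2/8>144\,pN=144\,\mathbb E|X|$, and some outcome has $|\cQ|>144|X|$.
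\end{proof}

\subsection{Finding a cycle and finishing the proof}

The last lemma involves neither colours nor induced subgraphs. It combines two standard arguments: depth-first search finds a long path in a locally sparse graph of large minimum degree (see~\cite{Kriv}), and a path between two breadth-first layers can be closed through the search tree (see~\cite{BS,Ver}). For sharper results in expanders, see~\cite{FK}.

\begin{lemma}\label{lem:cycle}
Let $J$ be a graph on at most $N$ vertices with $e(J)>144\,v(J)$. Suppose that, for $1\le u\le n$, any $u$ vertices of $J$ span fewer than $3u$ edges. Then for every even $\ell$ with $2\le\ell\le n/2-1$, there is a cycle in $J$ of length between $\ell$ and $\ell+2\log N$.
\end{lemma}

\begin{proof}
Every graph has a bipartite subgraph with at least half of its edges, and a graph with at least $\delta$ times as many edges as vertices has a subgraph of minimum degree at least $\delta$. So $J$ has a bipartite subgraph $J_1$ of minimum degree at least $72$.

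Let $V_0,V_1,\dots$ be the layers of a breadth-first search tree $T$ grown from a vertex of $J_1$. Let $i$ be the least index with $|V_{i+1}|\le2|V_i|$. Then $1\le i\le\log N$ and $|V_{i-1}|<|V_i|$. At least $72|V_i|$ edges of $J_1$ join $V_i$ to $V_{i-1}\cup V_{i+1}$. So for some $j\in\{i-1,i\}$, the graph $J_1[V_j\cup V_{j+1}]$ has at least $36|V_i|$ edges and at most $3|V_i|$ vertices. It therefore has a subgraph $J_2$ of minimum degree at least $12$. The sparsity assumption forces $v(J_2)>n$.

Run depth-first search on $J_2$ until the set $S$ of fully explored vertices has size $\ell+1$. At this moment the stack is a path $P$, and all neighbours of $S$ in $J_2$ lie in $S\cup V(P)$. This set thus spans at least $6(\ell+1)$ edges. Since $2(\ell+1)\le n$, the sparsity assumption shows that it has more than $2(\ell+1)$ vertices. Hence $P$ has at least $\ell+2$ vertices.

The path $P$ alternates between $V_j$ and $V_{j+1}$, so it has a subpath of length $\ell$ with both ends in $V_j$. These ends are joined in $T$ by a path of length at most $2j\le2\log N$ whose interior lies in $V_0\cup\dots\cup V_{j-1}$. The two paths form the required cycle.
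\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $J$ from Lemma~\ref{lem:sample}. By Lemma~\ref{lem:good}(i), it satisfies the hypotheses of Lemma~\ref{lem:cycle}. Let $\ell$ be the least even integer with $\ell\ge n/(2a+2)$. Then $\ell\le n/4+2\le n/2-1$, so $J$ has a cycle whose length $t$ satisfies
\[
\frac n{2a+2}\le t\le\frac n{2a+2}+2+2\log N\le\frac n{2a}.
\]
The last inequality holds because $2a(a+1)\le 4s^2\le D$, $n\ge D^5$ and $N\le n^2$, which give
\[
\frac n{2a}-\frac n{2a+2}=\frac n{2a(a+1)}\ge\frac nD\ge n^{4/5}\ge2+2\log N.
\]
Thus $0\le n-2at\le2t$. By the choice of $b$, the number $m=(n-2at)/b$ is an integer, and $0\le m\le2t$. Lemma~\ref{lem:good}(ii) now gives a red induced cycle of length $2at+bm=n$ in $\Gamma$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof works for all $n\ge D^5$. This threshold is polynomial in $k$ for even $n$ and exponential in $k$ for odd $n$. Taking the least admissible odd $n$, we get a graph with $e^{O(k)}$ edges in which every $k$-edge-colouring has a monochromatic induced odd cycle of length at least $5$. The existence of such a graph was the second conjecture in~\cite{BDS}, and it was first proved in~\cite{WWodd}. There the cycle has length $O(\log k)$, a refinement which our argument does not give.

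The exact length $n$ was used only in the final step. The same step shows that one colour of $\Gamma$ contains induced cycles of all lengths between $2D(1+\log N)$ and $n$ when $b=1$, and of all even lengths in this range when $b=2$. This recovers the corresponding observations in~\cite{BDS,HKL}.

\begin{thebibliography}{99}
\small

\bibitem{ACJMR}
M.~Axenovich, W.~Cames van Batenburg, O.~Janzer, L.~Michel and M.~Rundstr\"om.
An improved upper bound for the multicolour Ramsey number of odd cycles.
\emph{J. Combin. Theory Ser. B}, 2026.

\bibitem{Beck}
J.~Beck.
On size Ramsey number of paths, trees, and circuits.~I.
\emph{J. Graph Theory}, 7:115--129, 1983.

\bibitem{BS}
J.~A.~Bondy and M.~Simonovits.
Cycles of even length in graphs.
\emph{J. Combin. Theory Ser. B}, 16:97--105, 1974.

\bibitem{BDS}
D.~Brada\v{c}, N.~Dragani\'c and B.~Sudakov.
Effective bounds for induced size-Ramsey numbers of cycles.
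\emph{Combinatorica}, 44, 2024. arXiv:2301.10160.

\bibitem{EFRScycle}
P.~Erd\H{o}s, R.~J.~Faudree, C.~C.~Rousseau and R.~H.~Schelp.
On cycle-complete graph Ramsey numbers.
\emph{J. Graph Theory}, 2:53--64, 1978.

\bibitem{EFRSsize}
P.~Erd\H{o}s, R.~J.~Faudree, C.~C.~Rousseau and R.~H.~Schelp.
The size Ramsey number.
\emph{Period. Math. Hungar.}, 9:145--161, 1978.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi.
On a problem in the theory of graphs.
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 7:623--641, 1962.

\bibitem{FK}
L.~Friedman and M.~Krivelevich.
Cycle lengths in expanding graphs.
\emph{Combinatorica}, 41:53--74, 2021.

\bibitem{HKL}
P.~E.~Haxell, Y.~Kohayakawa and T.~{\L}uczak.
The induced size-Ramsey number of cycles.
\emph{Combin. Probab. Comput.}, 4:217--239, 1995.

\bibitem{HS}
Z.~Hunter and B.~Sudakov.
Induced Ramsey problems for trees and graphs with bounded treewidth.
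arXiv:2406.00352, 2024.

\bibitem{JKM}
R.~Javadi, Y.~Kohayakawa and M.~Miralaei.
The multicolor induced size-Ramsey number of long subdivisions.
arXiv:2602.05960, 2026.

\bibitem{JM}
R.~Javadi and M.~Miralaei.
The multicolor size-Ramsey numbers of cycles.
\emph{J. Combin. Theory Ser. B}, 158:264--285, 2023.

\bibitem{Kriv}
M.~Krivelevich.
Long cycles in locally expanding graphs, with applications.
\emph{Combinatorica}, 39:135--151, 2019.

\bibitem{KO}
D.~K\"uhn and D.~Osthus.
Induced subdivisions in $K_{s,s}$-free graphs of large average degree.
\emph{Combinatorica}, 24:287--304, 2004.

\bibitem{LM}
H.~Liu and R.~Montgomery.
A solution to Erd\H{o}s and Hajnal's odd cycle problem.
\emph{J. Amer. Math. Soc.}, 36:1191--1234, 2023.

\bibitem{Ver}
J.~Verstra\"ete.
On arithmetic progressions of cycle lengths in graphs.
\emph{Combin. Probab. Comput.}, 9:369--373, 2000.

\bibitem{WWodd}
L.~Wang and X.~Wang.
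Induced size-Ramsey numbers of odd cycles via spread measures.
arXiv:2609.06481, 2026.

\bibitem{WWeven}
L.~Wang and X.~Wang.
The multicolour size-Ramsey number of an even cycle.
arXiv:2608.30481, 2026.

\bibitem{Dec}
\emph{The multicolour induced size-Ramsey numbers of paths and even cycles}.
Preprint, arXiv:2612.26211, 2026.

\end{thebibliography}

\end{document}
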